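\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathbb M}
\newcommand\Y{\mathcal Y}
\newcommand\e{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\mathrm{SO}(3)}
\newcommand\II{\mathrm{II}}
\newcommand\Gr{\mathsf E}
\newcommand\WW{H^2_\delta}
\newcommand\Qrel{Q_2^{\mathrm{rel}}}
\newcommand\wtto{\xrightharpoonup{2}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
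\DeclareMathOperator{\dv}{div}

\title{A short derivation of the homogenized bending plate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vel\v ci\'c's $\Gamma$-convergence theorem for the bending of plates of thickness $h$ and material period $\e$, where $\e^2\ll h\ll\e$. Apart from textbook material it uses only the geometric rigidity estimate. Neither the density of smooth isometries nor developability is needed, and the midplane may be any bounded Lipschitz domain.
\end{abstract}

\section{Introduction}

In this paper we revisit the passage from three-dimensional nonlinear elasticity to the bending theory of a periodic composite plate. For homogeneous plates this passage is due to Friesecke, James and M\"uller \cite{FJM02}, and for layered plates to Schmidt \cite{Sch}. When the material has in-plane period $\e$, the limit depends on how $\e$ compares with the thickness $h$. The cases $h\sim\e$ and $h\gg\e$ were settled by Hornung, Neukamm and Vel\v ci\'c \cite{HNV}, and the case $\e^2\ll h\ll\e$ by Vel\v ci\'c \cite{Vel}. We prove the latter theorem again, in its full generality.

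The lower bound in \cite{Vel} works with piecewise constant rotations. It regularizes the midsurface by a Neumann problem and then estimates sums of jumps across a grid. Cherdantsev and Cherednichenko \cite{CC} simplified the compactness argument by mollifying the deformation, and also treated $h\ll\e^2$. They consider convex domains and materials that do not vary through the thickness. For such materials the optimal in-plane strain of the midsurface is zero.

For general materials this strain has to be identified in the lower bound and produced in the upper bound. In \cite{Vel}, as in \cite{HNV,MV,PG}, it is produced in two stages. The limiting isometry is first approximated by smooth ones of a special form, which rests on the structure theory of Pakzad \cite{Pak} and Hornung \cite{Hor}. A linear system is then solved along the rulings of the approximation \cite[Lemma~3.3]{Sch}.

The present proof has three parts.
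\begin{enumerate}[(1)]
\item A deformation of finite bending energy is within $O(h^2)$ of a smooth Kirchhoff--Love deformation. Since $h\ll\e$, the remainder does not affect the two scale limit of the tangential strain. Since $\e^2\ll h$, one application of the Gauss identity \eqref{gauss} identifies the membrane part of that limit.
\item The macroscopic in-plane strain is obtained by duality, for an arbitrary $H^2$ isometry. We show that a self-equilibrated stress vanishes wherever the surface is curved (Lemma~\ref{L:dense}). This again reduces to \eqref{gauss}.
\item The recovery sequence is built on the mollification of the isometry at scale $h$, whose gradient is $o(h)$-close to the original one in $L^2$.
\end{enumerate}
Part (2) is the main new point. Together with (3) it replaces both stages described above.

Several ingredients are borrowed. The mollification in (1) and the use of the Hessian of the mollified midsurface come from \cite{CC}, and the local use of rigidity comes from \cite{FJM02}. Testing the membrane strain with $\cof\nabla^2$ of an oscillating function is the strategy of \cite{Vel}, and our oscillating ansatz is a variant of the one given there. The Gauss identity is classical; for its use in plate theory see \cite{FJM06}. So are the force and moment potentials of a membrane, which we use in (2). The linear system for the in-plane strain has been studied on more regular developable surfaces in \cite{HLP}, and by duality on convex surfaces in \cite{HV}. That mollified $H^1$ maps on planar domains stay uniformly near their target manifold was observed by Schoen and Uhlenbeck \cite{SU}. Regularizing an isometry without preserving the constraint also appears in numerical analysis \cite{BNN}.

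We write $\M^n$ for the $n\times n$ matrices and $\M^n_{\sym}$ for the symmetric ones. The upper left $2\times2$ block of $G\in\M^3$ is $G_{\tan}$, and $\iota:\M^2\to\M^3$ pads a matrix with zeros. Greek indices run over $\{1,2\}$, $k^\perp=(-k_2,k_1)$, and $D_r(a)$ is a disc in $\R^2$. We put $I=(-\frac12,\frac12)$, $Y=[0,1)^2$ and $\Y=\R^2/\Z^2$. The space $\mathring H^k(\Y)$ consists of the periodic $H^k$ functions of mean zero. Finally, we fix an even function $0\le\eta\in C_c^\infty(D_1(0))$ of integral one and set $\eta_h=h^{-2}\eta(\cdot/h)$.

\section{General framework and main result}

Let $S\subset\R^2$ be a bounded Lipschitz domain and $\Omega=S\times I$, with points $x=(x',x_3)$. After rescaling the thickness, the energy of $u\in H^1(\Omega,\R^3)$ is
\[
\mathcal E^{h,\e}(u)=\int_\Omega W\Big(x_3,\frac{x'}\e,\nabla_hu\Big)\,dx,
\qquad \nabla_hu=\Big(\nabla'u,\ \frac1h\partial_3u\Big).
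\]
Functions of $x'$ alone are also regarded as functions on $\Omega$, and for them we write $\nabla$ in place of $\nabla'$.

\begin{assumption}\label{A:W}
The density $W:I\times\Y\times\M^3\to[0,\infty]$ is measurable in $(x_3,y)$ and continuous in the last variable. There are $c_1,c_2,\rho>0$ such that, for almost every $(x_3,y)$:
\begin{enumerate}
\item[(FI)] $W(x_3,y,RF)=W(x_3,y,F)$ for all $R\in\SO$ and $F\in\M^3$;
\item[(ND)] $W(x_3,y,F)\ge c_1\dist^2(F,\SO)$ for all $F$, and\\ $W(x_3,y,F)\le c_2\dist^2(F,\SO)$ if $\dist^2(F,\SO)\le\rho$;
\item[(QE)] $W(x_3,y,\Id+G)=Q(x_3,y,G)+o(|G|^2)$ as $G\to0$, where $Q(x_3,y,\cdot)$ is a quadratic form.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A:eps}
The period $\e=\e(h)>0$ satisfies $\e\to0$, $h/\e\to0$ and $\e^2/h\to0$ as $h\to0$.
\end{assumption}

\begin{definition}[Relaxation formula]\label{D:rel}
For $\zeta\in\mathring H^1(\Y,\R^2)$, $\varphi\in\mathring H^2(\Y)$ and $g\in L^2(I\times\Y,\R^3)$ let
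\[
\mathcal U(\zeta,\varphi,g)=
\begin{pmatrix}
\sym\nabla_y\zeta+x_3\nabla_y^2\varphi&\begin{matrix}g_1\\ g_2\end{matrix}\\
\begin{matrix}g_1&g_2\end{matrix}&g_3
\end{pmatrix}.
\]
For $A\in\M^2_{\sym}$ let
\[
\Qrel(A)=\inf_{B,\zeta,\varphi,g}\iint_{I\times Y}Q\big(x_3,y,\iota(x_3A+B)+\mathcal U(\zeta,\varphi,g)\big)\,dy\,dx_3,
\]
where $B$ ranges over $\M^2_{\sym}$.
\end{definition}

Let $\WW(S,\R^3)$ be the set of $u\in H^2(S,\R^3)$ with $(\nabla u)^t\nabla u=\Id$ almost everywhere. Such a map has normal $n=\partial_1u\times\partial_2u$, frame $R=(\nabla u,n)\in H^1(S,\SO)$ and second fundamental form $\II=(\nabla u)^t\nabla n=-n\cdot\nabla^2u$. Here $a\cdot\nabla^2u$ means $\sum_la_l\nabla^2u_l$. The limit functional on $L^2(\Omega,\R^3)$ is
\[
\mathcal E(u)=\int_S\Qrel(\II)\,dx'\quad\text{if }u\in\WW(S,\R^3),\qquad \mathcal E(u)=+\infty\quad\text{otherwise}.
\]

\begin{theorem}\label{T:main}
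Under Assumptions~\ref{A:W} and~\ref{A:eps} the following hold.
\begin{enumerate}[(i)]
\item (Lower bound). If $u^h-\fint_\Omega u^h\to u$ in $L^2(\Omega,\R^3)$, then
\[
\liminf_{h\to0}h^{-2}\mathcal E^{h,\e(h)}(u^h)\ge\mathcal E(u).
\]
\item (Upper bound). Each $u\in\WW(S,\R^3)$ is the strong $H^1(\Omega,\R^3)$ limit of a sequence $u^h$ with
\[
\lim_{h\to0}h^{-2}\mathcal E^{h,\e(h)}(u^h)=\mathcal E(u).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{Vel}, under slightly weaker hypotheses. There $\partial S$ is also piecewise $C^1$, the function $\e(h)$ is monotone, and (QE) is uniform in $y$.
\end{remark}

The one substantial result that we quote is the geometric rigidity estimate.

\begin{theorem}[{\cite[Theorem~3.1]{FJM02}}]\label{T:rig}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For each $v\in H^1(U,\R^3)$ there is a constant rotation $R\in\SO$ with
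\[
\|\nabla v-R\|_{L^2(U)}\le C(U)\,\|\dist(\nabla v,\SO)\|_{L^2(U)}.
\]
The constant is unchanged by translations and dilations of $U$.
\end{theorem}

\section{Two scale limits of the nonlinear strain}

We use the convergence of \cite{Ngu,All} in the in-plane variables. Its standard properties are collected in Lemma~\ref{L:app}.

\begin{definition}[Two scale convergence]
Let $\tilde S\subset S$ be open and $\tilde\Omega=\tilde S\times I$. We write $f^h\wtto f$ if $f^h$ is bounded in $L^2(\tilde\Omega)$, $f\in L^2(\tilde\Omega\times Y)$, and
\[
\int_{\tilde\Omega}f^h(x)\,\psi(x,x'/\e)\,dx\to\iint_{\tilde\Omega\times Y}f\psi\,dy\,dx
\qquad\text{for all }\psi\in C_c^\infty(\tilde\Omega\times\Y).
\]
\end{definition}

Strain is measured by $\Gr(F)=\frac12(F^tF-\Id)$.

\begin{proposition}\label{P:strain}
Suppose that $u^h\to u$ in $L^2(\Omega,\R^3)$ and
\begin{equation}\label{fbe}
\|\dist(\nabla_hu^h,\SO)\|_{L^2(\Omega)}\le Ch.
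\end{equation}
Then $u\in\WW(S,\R^3)$. Suppose also that $\chi^h:\Omega\to[0,1]$ tends to $1$ in measure and that
\[
E^h:=h^{-1}\chi^h\,\Gr(\nabla_hu^h)\wtto E.
\]
Then for almost every $x'\in S$ there are $B,\zeta,\varphi,g$ as in Definition~\ref{D:rel} such that
\[
E(x',\cdot,\cdot)=\iota\big(x_3\II(x')+B\big)+\mathcal U(\zeta,\varphi,g).
\]
\end{proposition}

We need two lemmas. The first is the Gauss identity.

\begin{lemma}
If $U\subset\R^2$ is open, $v\in H^2_{\rm loc}(U,\R^m)$ and $\psi\in C_c^\infty(U)$, then
\begin{equation}\label{gauss}
\int_U(\nabla v)^t\nabla v:\cof\nabla^2\psi=-2\int_U\psi\sum_{l=1}^m\det\nabla^2v_l.
\end{equation}
\end{lemma}

\begin{proof}
A smooth scalar function satisfies
\[
\partial_{22}(\partial_1v)^2-2\partial_{12}(\partial_1v\,\partial_2v)+\partial_{11}(\partial_2v)^2=-2\det\nabla^2v.
\]
Integrate against $\psi$, sum over the components, and use density.
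\end{proof}

The second lemma compares $u^h$ with a Kirchhoff--Love deformation. At distance more than $h$ from $\partial S$ define
\begin{gather*}
v^h=\eta_h*\int_Iu^h\,dx_3,\qquad
F^h=\eta_h*\int_I\nabla_hu^h\,dx_3=:(\nabla v^h,b^h),\\
r^h=u^h-v^h-hx_3b^h.
\end{gather*}

\begin{lemma}\label{L:KL}
Assume \eqref{fbe} and let $\dist(\tilde S,\partial S)>3h$. Then
\[
\|F^h\|_{L^\infty(\tilde S)}+\|\nabla F^h\|_{L^2(\tilde S)}
+\frac1h\|\nabla_hu^h-F^h\|_{L^2(\tilde\Omega)}+\frac1{h^2}\|r^h\|_{L^2(\tilde\Omega)}\le C,
\]
with $C$ independent of $h$ and $\tilde S$.
\end{lemma}

\begin{proof}
Cover $\tilde S$ by the discs $D_h(a)$, $a\in h\Z^2$, that meet it. Let $\mu_a$ be the $L^2$ norm of $\dist(\nabla_hu^h,\SO)$ on $D_{2h}(a)\times I$. By bounded overlap, $\sum_a\mu_a^2\le Ch^2$.

Apply Theorem~\ref{T:rig} and Poincar\'e's inequality on the unscaled cylinder $D_{2h}(a)\times hI$. They give $R_a\in\SO$ and $c_a\in\R^3$ such that $w=u^h-R_a(x',hx_3)^t-c_a$ satisfies
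\[
\|\nabla_hw\|_{L^2(D_{2h}(a)\times I)}+h^{-1}\|w\|_{L^2(D_{2h}(a)\times I)}\le C\mu_a.
\]
Convolution with the even kernel $\eta_h$ fixes affine functions, so
\[
F^h-R_a=\eta_h*\int_I\nabla_hw,\qquad r^h=w-\eta_h*\int_Iw-hx_3(F^h-R_a)e_3.
\]
By the Cauchy--Schwarz inequality we have, on $D_h(a)\times I$,
\[
|F^h-R_a|+h|\nabla F^h|\le C\mu_a/h,\qquad |r^h-w|\le C\mu_a.
\]
Since $\mu_a\le Ch$, this bounds $F^h$ uniformly. It also shows that $\nabla_hu^h-F^h$, $h\nabla F^h$ and $r^h/h$ have norm at most $C\mu_a$ in $L^2(D_h(a)\times I)$. Square and sum over $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:strain}]
Fix a Lipschitz domain $\tilde S\Subset S$. All norms below are taken on $\tilde\Omega$.

\emph{Step 1: compactness.} By Lemma~\ref{L:KL}, $v^h\to u$ in $L^2$, $F^h$ is bounded in $H^1\cap L^\infty$, and $\dist(F^h,\SO)=O(h)$ in $L^2$. Thus $u$ is independent of $x_3$, and every limit point of $F^h$ is a field of rotations whose first two columns are $\nabla u$. Therefore $F^h\to(\nabla u,n)$ weakly in $H^1$ and strongly in $L^2$. The bounds do not depend on $\tilde S$, so $u\in\WW(S,\R^3)$.

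\emph{Step 2: reduction to the midsurface.} Put
\begin{gather*}
z^h=\frac{u^h-v^h}h=x_3b^h+\frac{r^h}h,\qquad p^h=(\nabla v^h)^tz^h,\\
M^h=\frac{(\nabla v^h)^t\nabla v^h-\Id}{2h}.
\end{gather*}
Lemma~\ref{L:KL} bounds $\nabla'z^h$ in $L^2$. Moreover $\Gr(F^h)=O(h)$ in $L^2$. Hence $M^h$ is bounded in $L^2$, and $(\nabla v^h)^tb^h$ and $p^h$ are $O(h)$ in $L^2$. Since $\nabla'u^h=\nabla v^h+h\nabla'z^h$,
\[
E^h_{\tan}=\chi^h\Big(M^h+\sym\big((\nabla v^h)^t\nabla'z^h\big)\Big)+\chi^h\,\frac h2(\nabla'z^h)^t\nabla'z^h.
\]
The last term is $O(h)$ in $L^1$. The large bracket is bounded in $L^2$, so replacing $\chi^h$ by $1$ in front of it costs $o(1)$ in $L^1$. By the product rule, $(\nabla v^h)^t\nabla'z^h=\nabla'p^h-z^h\cdot\nabla^2v^h$, and $h^{-1}r^h\cdot\nabla^2v^h=O(h)$ in $L^1$. Consequently
\[
E^h_{\tan}=M^h-x_3\,b^h\cdot\nabla^2v^h+\sym\nabla'p^h+o(1)\qquad\text{in }L^1.
\]
Integration by parts shows that $\nabla'p^h$, tested with $\psi(x,x'/\e)$, gives $O(h/\e)$, which tends to zero. Pass to a subsequence with $M^h\wtto M$ and $\nabla^2v^h\wtto H$. Lemma~\ref{L:app}(i),(ii) then yields
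\[
E_{\tan}=M(x',y)+x_3K(x',y),\qquad K=-n\cdot H,\qquad\int_YK\,dy=\II.
\]

\emph{Step 3: the oscillations.} For $\psi\in C_c^\infty(\tilde S)$ and $k\in\Z^2\setminus\{0\}$ let $\psi^h=\psi(x')e^{-2\pi\mathrm ik\cdot x'/\e}$. Then
\[
\e\nabla\psi^h=-2\pi\mathrm i\,\psi^hk+O(\e),\qquad
\e^2\cof\nabla^2\psi^h=-4\pi^2\psi^h\,k^\perp\otimes k^\perp+O(\e).
\]
Hessians are curl free, so $\e\int\nabla^2v_l^h\,(\nabla\psi^h)^\perp=0$ for each $l$. Also, by \eqref{gauss} and $\int\Delta\psi^h=0$,
\[
\e^2\int M^h:\cof\nabla^2\psi^h=-\frac{\e^2}h\int\psi^h\sum_l\det\nabla^2v_l^h=O(\e^2/h).
\]
Let $h\to0$. As $\psi$ is arbitrary, the Fourier coefficients in $y$ satisfy
\[
\hat K(k)k^\perp=0,\qquad\hat M(k)k^\perp\cdot k^\perp=0
\]
for almost every $x'$ and all $k\ne0$. These matrices are symmetric, so $\hat K(k)=c_k\,k\otimes k$ and $\hat M(k)=\sym(a_k\otimes k)$ with $|a_k||k|\le2|\hat M(k)|$. Summing the series gives $K=\II+\nabla_y^2\varphi$ and $M=B+\sym\nabla_y\zeta$, with $\varphi\in\mathring H^2(\Y)$, $\zeta\in\mathring H^1(\Y,\R^2)$ and $B=\hat M(0)$. Take $g=Ee_3$ and exhaust $S$ by domains $\tilde S$.
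\end{proof}

\section{Proof of Theorem~\ref{T:main}}

\subsection{Lower bound}

We begin with two routine facts about the energy densities. Since $\dist(\Id+tG,\SO)=t|\sym G|+O(t^2)$ as $t\downarrow0$, conditions (ND) and (QE) show that $Q$ is measurable and
\begin{equation}\label{ell}
c_1|\sym G|^2\le Q(x_3,y,G)=Q(x_3,y,\sym G)\le c_2|\sym G|^2.
\end{equation}

\begin{lemma}\label{L:taylor}
Let $t(h)\to0$. For small $h$ there are uniformly bounded functions $\omega^h\ge0$, tending to $0$ in measure on $\Omega$, such that
\[
\big|W(x_3,\tfrac{x'}\e,F)-Q(x_3,\tfrac{x'}\e,\Gr(F))\big|\le\omega^h(x)\,Q(x_3,\tfrac{x'}\e,\Gr(F))
\]
whenever $\dist(F,\SO)\le t(h)$.
\end{lemma}

\begin{proof}
Near $\SO$ we can write $F=R(\Id+G)$ with $R\in\SO$, $G$ symmetric and $|G|=\dist(F,\SO)$. Then $W(F)=W(\Id+G)$ and $\Gr(F)=G+\frac12G^2$. Let $\omega_t(x_3,y)$ be the supremum of $|W(F)/Q(\Gr(F))-1|$ over $0<|G|\le t$. By (ND) and \eqref{ell} it is uniformly bounded for small $t$. By (QE) it tends to $0$ almost everywhere as $t\to0$, hence also in $L^1(I\times Y)$. By periodicity, $\omega^h=\omega_{t(h)}(x_3,x'/\e)$ tends to $0$ in $L^1(\Omega)$.
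\end{proof}

\begin{lemma}\label{L:cell}
The infimum in Definition~\ref{D:rel} is attained at a unique $(B,\zeta,\varphi,g)$, which depends linearly on $A$.
\end{lemma}

\begin{proof}
The fields $B$, $\sym\nabla_y\zeta$ and $x_3\nabla_y^2\varphi$ are mutually orthogonal in $L^2(I\times Y)$. By \eqref{ell} and Korn's inequality on the torus, the quadratic part of the functional is therefore coercive. Apply the Lax--Milgram lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (lower bound)]
Subtract the means and pass to a subsequence along which the lower limit is a limit. We may assume it is finite, so that (ND) gives \eqref{fbe}. Take $\omega^h$ from Lemma~\ref{L:taylor} with $t(h)=\sqrt h$. Set $\chi^h=\sqrt{(1-\omega^h)_+}$ where $\dist(\nabla_hu^h,\SO)\le\sqrt h$, and $\chi^h=0$ elsewhere. Then $\chi^h\to1$ in measure, and $E^h=h^{-1}\chi^h\Gr(\nabla_hu^h)$ satisfies
\[
h^{-2}W(x_3,x'/\e,\nabla_hu^h)\ge Q(x_3,x'/\e,E^h)\ge c_1|E^h|^2.
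\]
So $E^h\wtto E$ along a further subsequence. By Lemma~\ref{L:app}(iii) and Proposition~\ref{P:strain}, we have $u\in\WW(S,\R^3)$ and
\[
\lim_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)\ge\iint_{\Omega\times Y}Q(x_3,y,E)\ge\int_S\Qrel(\II).\qedhere
\]
\end{proof}

\subsection{Upper bound}

Fix $u\in\WW(S,\R^3)$. Differentiating the isometry constraint shows that $\partial_{\alpha\beta}u\cdot\partial_\gamma u$ is antisymmetric in $\beta,\gamma$. It is symmetric in $\alpha,\beta$, so it vanishes. Together with \eqref{gauss} this gives, almost everywhere in $S$,
\begin{equation}\label{struct}
\nabla^2u_l=-n_l\,\II,\qquad\nabla n=\nabla u\,\II,\qquad\det\II=0.
\end{equation}
Extend $u$ to $H^2(\R^2,\R^3)$ and $n$ to $H^1(\R^2,\R^3)$, with no constraint outside $S$. We keep the notation $R=(\nabla u,n)$.

A displacement $hV$ of the midsurface produces, to first order, the in-plane strain $hq_V$, where
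\[
q_V=\sym\big((\nabla u)^t\nabla V\big).
\]
We shall show that these fields approximate every strain supported on the curved part of the surface. This rests on the following consequence of \eqref{gauss}.

\begin{lemma}\label{L:zero}
Let $A\in L^2(\R^2,\M^2_{\sym})$ have compact support. If $\dv\cof A=0$ in distributions and $\det A=0$ almost everywhere, then $A=0$.
\end{lemma}

\begin{proof}
The field $A$ is symmetric with curl free rows, so $A=\nabla^2f$ for some $f\in H^2_{\rm loc}(\R^2)$. Outside a large disc $f$ is affine, and we may assume that it vanishes there. Use \eqref{gauss} with $v=f$ and with $\psi=\frac12|x'|^2$ on that disc. It gives $\int|\nabla f|^2=0$.
\end{proof}

\begin{lemma}\label{L:dense}
Every $B\in L^2(S,\M^2_{\sym})$ that vanishes almost everywhere on $\{\II=0\}$ lies in the $L^2$ closure of $\{q_V:V\in C^\infty(\overline S,\R^3)\}$.
\end{lemma}

\begin{proof}
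Let $\sigma\in L^2(S,\M^2_{\sym})$ be orthogonal to all $q_V$. It suffices to prove that $\sigma=0$ almost everywhere on $\{\II\ne0\}$.

\emph{Step 1: force and moment potentials.} Let $T=(T_1,T_2)$ equal $\nabla u\,\sigma$ in $S$ and zero outside. The orthogonality says that $\dv T=0$ in all of $\R^2$. So there is $\Phi\in H^1_{\rm loc}(\R^2,\R^3)$ with $\partial_1\Phi=-T_2$ and $\partial_2\Phi=T_1$. Since $\sigma$ is symmetric,
\[
\partial_1(\Phi\times\partial_2u)-\partial_2(\Phi\times\partial_1u)=\partial_1u\times T_1+\partial_2u\times T_2=0,
\]
and the same holds if a constant is added to $\Phi$.

As $S$ is Lipschitz, $\R^2\setminus\overline S$ has finitely many components $O_1,\dots,O_J$. On each of them $\Phi$ is constant. For each $j$ let $\Phi_j=\Phi-\Phi|_{O_j}$, and choose $m_j:\R^2\to\R^3$ with
\begin{equation}\label{moment}
\partial_\alpha m_j=\Phi_j\times\partial_\alpha u,\qquad m_j=0\ \text{ on }O_j.
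\end{equation}
The gradient of $m_j$ is in $L^p_{\rm loc}$ for all $p<\infty$, so $m_j$ is locally bounded.

\emph{Step 2: conserved quantities.} Define linear maps $L_j(x'):\R^3\to\R\times\R^3$ and functions $Z_j\in W^{1,1}_{\rm loc}(\R^2,\R^4)$ by
\[
L_ja=\big(a\cdot\Phi_j,\ a\times m_j+(a\cdot\Phi_j)u\big),\qquad Z_j=L_jn.
\]
In $S$ we have $n\cdot\partial_\alpha\Phi=0$ and, by \eqref{moment}, $n\times\partial_\alpha m_j=-(n\cdot\Phi_j)\partial_\alpha u$. Hence $(\partial_\alpha L_j)n=0$, and
\begin{equation}\label{dZ}
\partial_\alpha Z_j=L_j\partial_\alpha n=\sum_\beta\II_{\alpha\beta}\,L_j\partial_\beta u\qquad\text{in }S.
\end{equation}
Consider
\[
\lambda=\min\{1,|Z_1|,\dots,|Z_J|\}\in W^{1,1}_{\rm loc}(\R^2).
\]
It vanishes almost everywhere outside $S$, because $Z_j=0$ on $O_j$. In $S$, \eqref{dZ} shows that $\nabla\lambda$ lies in the range of $\II$ and that $|\nabla\lambda|\le C(1+|\Phi|)|\II|$. Since $(\cof\II)\,\II=(\det\II)\Id=0$, we obtain from \eqref{struct} that
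\begin{equation}\label{cons}
(\cof\nabla^2u_l)\nabla\lambda=0\qquad\text{almost everywhere in }\R^2,\quad l=1,2,3.
\end{equation}

\emph{Step 3: $\lambda$ vanishes on the curved part.} We claim that $\lambda\cof\nabla^2u_l$ is divergence free in $\R^2$. As $\nabla\lambda$ is not yet known to be in $L^2$, we truncate with $\vartheta_N=\min\{1,(2-|\Phi|/N)_+\}$. The bound on $\nabla\lambda$ gives $\vartheta_N\lambda\in H^1(\R^2)$, and $\cof\nabla^2u_l$ is a divergence free $L^2$ field. The product rule and \eqref{cons} therefore give
\[
\dv(\vartheta_N\lambda\cof\nabla^2u_l)=\lambda\,(\cof\nabla^2u_l)\nabla\vartheta_N.
\]
As $N\to\infty$, we have $\vartheta_N\to1$ boundedly almost everywhere and $\nabla\vartheta_N\to0$ in $L^2$. This proves the claim. By \eqref{struct}, Lemma~\ref{L:zero} applies to $A=\lambda\nabla^2u_l$ for each $l$. Hence $\lambda\,\II=0$ in $S$.

\emph{Step 4: conclusion.} Up to a null set, $\{\II\ne0\}$ is now the union of the sets $\Sigma_j=\{\II\neq0,\ Z_j=0\}$. We use three times that the gradient of a Sobolev function vanishes almost everywhere on its zero set. The following statements hold almost everywhere on $\Sigma_j$.

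First, $\nabla Z_j=0$. By \eqref{dZ}, $L_j$ annihilates $n$, $\partial_1n$ and $\partial_2n$. These vectors span at least a plane, because $\nabla n\ne0$. Since $L_ja=0$ implies $a\times m_j=0$, we get $m_j=0$.

Second, $\nabla m_j=0$. By \eqref{moment}, $\Phi_j$ is parallel to both $\partial_1u$ and $\partial_2u$, so $\Phi_j=0$.

Third, $\nabla\Phi_j=0$. Thus $T=0$, and $\sigma=(\nabla u)^tT=0$.
\end{proof}

\begin{remark}
For a smooth surface, \eqref{dZ} says that $Z_j$ is constant along the rulings. Lemma~\ref{L:zero} takes the place of the fact that every ruling reaches the boundary, where one of the $Z_j$ vanishes.
\end{remark}

Next we construct the deformations. The correctors are smooth, but no further regularity of $u$ is required.

\begin{lemma}\label{L:ansatz}
Let $V\in C^\infty(\overline S,\R^3)$, $\xi\in C^\infty(\overline S\times\Y,\R^3)$, $\varphi\in C^\infty(\overline S\times\Y)$ and $d\in C^\infty(\overline\Omega\times\Y,\R^3)$. Put
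\begin{equation}\label{G}
G(x,y)=x_3\,\iota\big(\II+\nabla_y^2\varphi\big)+R^t\big(\nabla V+\nabla_y\xi,\ d\big).
\end{equation}
Then there are $u^h\to u$ in $H^1(\Omega,\R^3)$ with
\[
\lim_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)=\iint_{\Omega\times Y}Q(x_3,y,G).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: mollification.} Let $R_h=\eta_h*R=(\nabla u_h,n_h)$, where $u_h=\eta_h*u$. We have
\begin{gather}
\nabla R_h\to\nabla R\quad\text{and}\quad h^{-1}(R_h-R)\to0\qquad\text{in }L^2,\label{m1}\\
\dist(R_h,\SO)+h|\nabla R_h|\to0\qquad\text{uniformly in }S.\label{m2}
\end{gather}
Indeed, the Fourier multiplier $h^{-1}(\hat\eta(h\kappa)-1)$ is bounded by $C|\kappa|$, and it tends to zero pointwise because $\eta$ is even. Since $R\in H^1(\R^2)$, this gives \eqref{m1}. For $a\in S$, the Poincar\'e and Cauchy--Schwarz inequalities give
\[
\fint_{D_h(a)}|R-R_h(a)|+h|\nabla R_h(a)|\le C\|\nabla R\|_{L^2(D_h(a))}.
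\]
The right-hand side tends to zero uniformly in $a$. Now \eqref{m2} follows, because $R\in\SO$ on $S$ and $|D_h(a)\cap S|\ge ch^2$.

\emph{Step 2: the ansatz.} Set
\begin{align*}
\phi^h&=\e^2\varphi(x',x'/\e),\\
w^h&=V(x')+\e\,\xi(x',x'/\e)+h\int_0^{x_3}d(x',t,x'/\e)\,dt,\\
u^h&=u_h-\phi^hn_h+hx_3\big(n_h+\nabla u_h\nabla\phi^h\big)+hw^h.
\end{align*}
Differentiation gives
\[
\nabla_hu^h=R_h(\Id+A^h)+hK^h,\qquad
A^h=\begin{pmatrix}0&\nabla\phi^h\\-(\nabla\phi^h)^t&0\end{pmatrix}.
\]
Here $A^h$ is skew symmetric, $|A^h|\le C\e$, and
\[
K^h=x_3\big(\nabla n_h+\nabla u_h\nabla^2\phi^h,\ 0\big)+\nabla_hw^h+O\big((\e^2/h+\e)|\nabla R_h|\big).
\]
Uniformly in $\Omega$, with the right-hand sides evaluated at $y=x'/\e$,
\[
\nabla^2\phi^h=\nabla_y^2\varphi+O(\e),\qquad
\nabla_hw^h=(\nabla V+\nabla_y\xi,\ d)+O(\e+h/\e).
\]
By \eqref{m2}, $hK^h\to0$ uniformly, and hence
\begin{equation}\label{unif}
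\|\dist(\nabla_hu^h,\SO)\|_{L^\infty(\Omega)}\to0.
\end{equation}
By \eqref{struct} and \eqref{m1}, $K^h-R\,G(x,x'/\e)\to0$ in $L^2$. Using \eqref{m1} once more to replace $R_h$ by $R$, we can write
\[
\nabla_hu^h=R\,(\Id+A^h+hG^h),\qquad G^h-G(x,x'/\e)\to0\ \text{ in }L^2.
\]
In particular $u^h\to u$ in $H^1$.

\emph{Step 3: the energy.} Since $|G|\le C(1+|\II|)$, the functions $|G^h|^2$ are equi-integrable. Also, $hG^h$ is uniformly bounded by \eqref{unif} and tends to zero in measure. Therefore $h|G^h|^2\to0$ in $L^2$. As $A^h$ is skew symmetric,
\[
\big|h^{-1}\Gr(\nabla_hu^h)-\sym G^h\big|\le\frac{|A^h+hG^h|^2}{2h}\le C\frac{\e^2}h+h|G^h|^2.
\]
Thus $E^h=h^{-1}\Gr(\nabla_hu^h)$ satisfies $E^h-\sym G(x,x'/\e)\to0$ in $L^2$, and $|E^h|^2$ is equi-integrable. By \eqref{unif} and Lemma~\ref{L:taylor},
\[
\Big|h^{-2}\mathcal E^{h,\e}(u^h)-\int_\Omega Q(x_3,x'/\e,E^h)\Big|\le c_2\int_\Omega\omega^h|E^h|^2\to0.
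\]
Lemma~\ref{L:app}(iv) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (upper bound)]
Let $(B_*,\zeta_*,\varphi_*,g_*)(x')$ be the minimizer of Lemma~\ref{L:cell} for $A=\II(x')$. By linearity it is square integrable in $x'$, and $B_*=0$ on $\{\II=0\}$. With $E_*=\iota(x_3\II+B_*)+\mathcal U(\zeta_*,\varphi_*,g_*)$ we have
\[
\mathcal E(u)=\iint_{\Omega\times Y}Q(x_3,y,E_*).
\]
We approximate $E_*$ by the symmetric parts of fields of the form \eqref{G}. For such a field,
\[
(\sym G)_{\tan}=x_3\II+q_V+\sym\big((\nabla u)^t\nabla_y\xi\big)+x_3\nabla_y^2\varphi.
\]
By Lemma~\ref{L:dense} we can take $q_V$ close to $B_*$ in $L^2$. Take $\xi$ close to $\nabla u\,\zeta_*$ in $L^2(S,H^1(\Y))$, and $\varphi$ close to $\varphi_*$ in $L^2(S,H^2(\Y))$. Then $(\sym G)_{\tan}$ is close to $(E_*)_{\tan}$ in $L^2(\Omega\times Y)$. With these choices fixed, the third column of $\sym G$ equals $\operatorname{diag}(\frac12,\frac12,1)R^td$ plus a given $L^2$ field. A suitable smooth $d$ therefore makes it close to $g_*$.

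Consequently, for every $j\in\mathbb N$, Lemma~\ref{L:ansatz} provides $u^{h,j}\to u$ in $H^1$ with
\[
\lim_{h\to0}\big|h^{-2}\mathcal E^{h,\e}(u^{h,j})-\mathcal E(u)\big|\le1/j.
\]
Set $u^h=u^{h,j(h)}$, where $j(h)\to\infty$ sufficiently slowly.
\end{proof}

\section{Appendix}

The following properties of two scale convergence are standard; see \cite{Ngu,All,Vis}. Part (i) is the basic compactness theorem, with $x_3$ as a parameter. We recall the proofs of the other parts.

\begin{lemma}\label{L:app}
\begin{enumerate}[(i)]
\item A bounded sequence in $L^2(\tilde\Omega)$ has a subsequence with $f^h\wtto f$ for some $f$. Its weak $L^2$ limit is $\int_Yf\,dy$.
\item If $f^h\wtto f$, and $a^h\to a$ in $L^2$ with $a^h$ uniformly bounded, then $a^hf^h\wtto af$.
\item If $G^h\wtto G$ on $\Omega$, then
\[
\liminf_{h\to0}\int_\Omega Q(x_3,x'/\e,G^h)\ge\iint_{\Omega\times Y}Q(x_3,y,G).
\]
\item If $G\in L^2(\Omega,C(\Y,\M^3))$ and $G^h-G(x,x'/\e)\to0$ in $L^2(\Omega)$, then the integrals on the left in (iii) converge to the right-hand side.
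\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), approximate $a$ in $L^2$ by test functions and note that $(a^h-a)f^h\to0$ in $L^1$.

If $\theta\in L^\infty(I\times\Y)$, then $\theta(x_3,x'/\e)$ converges weakly-$*$ to $\int_Y\theta\,dy$. This proves (iv) when $G$ is a finite sum of products $a(x)\theta(y)$, and such sums are dense.

For (iii), periodicity gives $\|\theta(x_3,x'/\e)\|_{L^2(\Omega)}\le C\|\theta\|_{L^2(I\times Y)}$. By density, products $a(x)\theta(x_3,y)$ with $a\in C_c^\infty(\Omega)$ and $\theta\in L^2(I\times\Y)$ may therefore be used as test functions. Let $\Psi$ be a finite sum of smooth products $a(x)\theta(y)$, and let $\Psi^h=\Psi(x,x'/\e)$. Writing $Q(\cdot\,;\cdot)$ for the bilinear form of $Q$, we have $Q(G^h)\ge2Q(G^h;\Psi^h)-Q(\Psi^h)$. Integrate, let $h\to0$, and then let $\Psi\to G$ in $L^2(\Omega\times Y)$.
\end{proof}

\end{document}
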